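# A short proof that weakly globular $n$-fold categories model weak $n$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Paoli's theorem that weakly globular $n$-fold categories and Tamsamani $n$-categories become equivalent once the $n$-equivalences are inverted. Both comparison functors are built directly on multi-simplicial sets, without pseudo-functors. We also recover the modelling of $n$-types by the groupoidal objects.

## 1. Introduction and Summary

In a weak $n$-category, composition is associative and unital only up to coherent higher cells. Beyond low dimensions this coherence is best left implicit in a combinatorial structure, and the resulting definitions must then be compared.

Two such definitions use $n$-fold simplicial sets. The Tamsamani $n$-categories $\mathsf{Ta}^n$ of [Ta], [Si] have sets of cells and a weak Segal condition. Paoli's weakly globular $n$-fold categories $\mathsf{Cat}^n_{\mathsf{wg}}$ have a strict Segal condition, but their cells form structures that are only equivalent to sets.

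Paoli compares the two in [P4], building on [P1], [P2], [P3]. The monograph [P5] follows the same plan, and the case $n=2$ is studied in [PP]. That route passes through pseudo-functors, transport of structure, strictification and several intermediate categories. We use no result of these works. Our inputs are the small object argument and the standard facts about simplicial sets in Proposition 2.1. The final corollary also uses Tamsamani's theorem on $n$-types, as it does in [P4].

### 1.1. Main results

We place both models in a category $\mathsf S^n$, a slight enlargement of Paoli's category of weakly globular Tamsamani $n$-categories. We construct functors
$$Q_n:\mathsf S^n\to\mathsf{Cat}^n_{\mathsf{wg}},\qquad D_n:\mathsf S^n\to\mathsf{Ta}^n$$
and natural $n$-equivalences $Q_nX\to X\to D_nX$. It follows formally (Theorem 5.7) that these functors induce an equivalence
$$\mathsf{Ta}^n/\!\sim^n\;\simeq\;\mathsf{Cat}^n_{\mathsf{wg}}/\!\sim^n$$
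of the localizations at the $n$-equivalences. This is the main result of [P4]. Its groupoidal version is Corollary 6.3.

### 1.2. The rigidification functor

To build $Q_n$ we first pull back along the rigidified connected components of $X$, as in [P3]. We then replace the objects by a disjoint union of representables, keeping the morphisms. Such a union is already a strict multiple category, and this makes the whole structure strict. The second step is a form of the factorization behind Power's strictification [Po], which is used in [PP] and [P3].

### 1.3. The discretization functor

In [P4, §1.3 and Definition 6.1], $X_0$ is replaced by its discretization $\gamma:X_0\to X_0^d$, the other levels are kept, and a section $\gamma'$ of $\gamma$ supplies the degeneracy. As written, this does not give a simplicial object in general. The identity $d_2s_0=s_0d_1$ on $X_1$ would read $s_0d_1=s_0\gamma'\gamma d_1$, which forces $\gamma'\gamma=\mathrm{Id}$.

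We instead collapse the degenerate copy of $X_0$ in every level and then fill horns. Reduction followed by fibrant replacement is familiar from Segal categories [Be]. Our fibrations are patterned on those of [Si], and their link with quasi-categories on [JT]. We prove the few properties we need and use no model structure. The key step, Lemma 4.5, is the classical argument for collapsing a contractible subcomplex [Ha, Proposition 0.17].

### 1.4. Organization of the paper

Section 2 contains simplicial background and Section 3 the definitions of the models. Section 4 constructs $D_n$. Section 5 constructs $Q_n$ and proves the comparison. Section 6 treats the groupoidal case.

## 2. Preliminaries

### 2.1. Multi-simplicial sets

We identify sets with constant (*discrete*) multi-simplicial sets, and categories with their nerves. Let $X$ be an $n$-fold simplicial set. We write $X_k$ for the result of fixing the first index, and $\pi_0X$ for the set of connected components. We call $X$ an *$n$-fold category* if its Segal maps in all directions are bijective.

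For $\mathbf k=(k_1,\dots,k_{n-1})$, let $X_{\mathbf k}$ be the simplicial set in the last direction, and let $\mathbf k(r,i)$ be $\mathbf k$ with $k_i$ replaced by $r$. Suppose every $X_{\mathbf k}$ is a category. Taking objects, isomorphism classes and connected components gives $(n-1)$-fold simplicial sets $\operatorname{ob}X$, $pX$ and $qX$. Both $p$ and $q$ preserve coproducts and finite products, hence fibre products over a set.

### 2.2. Quasi-categories

An inclusion of simplicial sets is *wide* if it is bijective on vertices. Wide inclusions are built by attaching cells along the maps $\partial_k:\partial\Delta[k]\subset\Delta[k]$ with $k\ge1$.

A class of maps is *saturated* if it is closed under pushouts, transfinite composites and retracts. The *inner anodyne* maps are the saturated class generated by the inner horn inclusions, and they are wide. Let $J$ be the contractible groupoid with objects $0,1$.

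**Proposition 2.1** ([St, Proposition 5.5], [JT, Lemma 3.5], [Lu, Corollary 2.3.2.4], [Jo, §1]).

a) The inclusion in $\Delta[k]$ of its spine, the union of the edges $(i-1,i)$, is inner anodyne.

b) Let $\mathcal A$ be a saturated class of monomorphisms containing the spine inclusions. Suppose that $i,ji\in\mathcal A$ implies $j\in\mathcal A$ for monomorphisms $i,j$. Then $\mathcal A$ contains all inner anodyne maps.

c) If $K\subset L$ is inner anodyne, so is $K\times L'\cup L\times K'\subset L\times L'$ for every $K'\subset L'$.

d) An edge of a quasi-category that is invertible in the homotopy category extends to a map from $J$.

The next lemma also follows from [St, 5.7]. We give a direct proof.

**Lemma 2.2.** *If $K\subset L$ is wide and $\varepsilon\in\{0,1\}$, then $K\times J\cup L\times\{\varepsilon\}\subset L\times J$ is inner anodyne.*

*Proof.* We may assume that $\varepsilon=0$ and that the inclusion is $\partial_k$ with $k\geq1$. A nondegenerate simplex outside the subcomplex is a list $(w_0|\cdots|w_k)$ of nonempty alternating words in $0,1$, containing at least one $1$. Here $w_i$ records the $J$-coordinates of the vertices over $i$.

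Let $w_t$ be the first word containing a $1$. Mark the last letter of $w_0$ if $t=0$, and the first letter of $w_t$ if $t>0$. Call the simplex *short* if the marked letter is $1$, and *long* otherwise. Deleting the marked letter is a bijection $\sigma^+\mapsto\sigma$ from long to short simplices, and $\sigma$ is an inner face of $\sigma^+$.

Any other face of $\sigma^+$ lies in the subcomplex, or is a possibly degenerate simplex whose nondegenerate core has fewer $1$'s, or is long with the same number of $1$'s and smaller dimension. So the pairs $(\sigma,\sigma^+)$ can be attached by filling inner horns, ordered first by the number of $1$'s and then by dimension. ∎

## 3. The Segal-type models

### 3.1. The ambient category

**Definition 3.1.** Let $\mathsf S^0=\mathsf{Set}$, with the bijections as equivalences. For $n\ge1$, let $\mathsf S^n$ be the full subcategory of $[\Delta^{op},\mathsf S^{n-1}]$ on those $X$ such that:

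- **(S1)** the map $X_0\to X_0^d:=\pi_0X_0$ is an equivalence;
- **(S2)** the induced Segal maps $X_k\to X_1\times_{X_0^d}\cdots\times_{X_0^d}X_1$ are equivalences for $k\geq 2$.

The elements of $X_0^d$ are the *objects* of $X$, and $X(a_0,\dots,a_k)$ denotes a fibre of $X_k\to(X_0^d)^{k+1}$. A map $f:X\to Y$ is *fully faithful* if every $f(a,b):X(a,b)\to Y(fa,fb)$ is an equivalence. It is an *equivalence* (or $n$-equivalence) if, in addition, $pf$ is an equivalence.

Thus $\mathsf S^1=\mathsf{Cat}$ with its usual equivalences. The following lemma is part of the induction. It shows that the definition makes sense, and that $\tau X:=p^{n-1}X$ is a category with object set $X_0^d$.

**Lemma 3.2.** *Let $n\geq1$.*

a) *$\mathsf S^n$ contains the discrete objects. Its objects and its equivalences are closed under coproducts, summands and finite products. Equivalences include the isomorphisms and are closed under composition.*

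b) *The functors $p$ and $q$ send $\mathsf S^n$ to $\mathsf S^{n-1}$ and preserve equivalences. In particular, equivalences are bijective on $\pi_0=q^n$.*

c) *A map $f$ is an equivalence if and only if it is fully faithful and $\tau f$ is essentially surjective.*

*Proof.* The case $n=1$ is clear, so let $n\geq2$. The target in (S2) is a coproduct of finite products of summands of $X_1$, so it lies in $\mathsf S^{n-1}$. The operations in a) are compatible with $X_0^d$, with the $X(a,b)$ and with $p$, so a) follows by induction.

Applying $p$ or $q$ to (S1) and (S2) shows that $pX,qX\in\mathsf S^{n-1}$. They have the same objects as $X$, with hom-objects $p(X(a,b))$ and $q(X(a,b))$. Hence $pf$ and $qf$ are fully faithful whenever $f$ is. Since $\tau pf=\tau f$, part c) follows by induction.

The functor $p$ preserves equivalences by definition. The natural map $pY\to qY$ is the identity on objects, so objects isomorphic in $\tau Y$ are isomorphic in $\tau qY$. By c), $q$ also preserves equivalences. ∎

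### 3.2. The two models

**Definition 3.3** ([Ta]). Let $\mathsf{Ta}^0=\mathsf{Set}$. An object $X\in\mathsf S^n$ lies in $\mathsf{Ta}^n$ if $X_0$ is discrete and every $X_k$ lies in $\mathsf{Ta}^{n-1}$.

**Definition 3.4** ([P4, §3]). Let $\mathsf{Cat}^1_{\mathsf{hd}}$ be the category of equivalence relations, and let $\mathsf{Cat}^1_{\mathsf{wg}}=\mathsf{Cat}$. For $n\geq2$, an $n$-fold category $X$ lies in:

- $\mathsf{Cat}^n_{\mathsf{hd}}$ if $pX$ and all $X_k$ lie in $\mathsf{Cat}^{n-1}_{\mathsf{hd}}$, in which case its discretization is the set $p^nX$;
- $\mathsf{Cat}^n_{\mathsf{wg}}$ if $pX$ and all $X_k$ lie in $\mathsf{Cat}^{n-1}_{\mathsf{wg}}$, if $X_0\in\mathsf{Cat}^{n-1}_{\mathsf{hd}}$, and if (S2) holds over the discretization of $X_0$.

The equivalences in $\mathsf{Cat}^n_{\mathsf{wg}}$ are defined by the same two conditions as in Definition 3.1.

We check in Corollary 5.3 that $\mathsf{Cat}^n_{\mathsf{wg}}\subset\mathsf S^n$.

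## 4. From $\mathsf S^n$ to Tamsamani $n$-categories

### 4.1. Fibrations of precategories

Let $\mathsf P^0=\mathsf{Set}$, and let $\mathsf P^n$ consist of the simplicial objects $W$ in $\mathsf P^{n-1}$ with $W_0$ discrete. It is closed under limits and colimits of $n$-fold simplicial sets, and $\mathsf{Ta}^n=\mathsf P^n\cap\mathsf S^n$. The inclusion of $\mathsf P^n$ in $[\Delta^{op},\mathsf P^{n-1}]$ has a left adjoint $G$, given by
$$(GY)_k=Y_k\sqcup_{Y_0}\pi_0Y_0,$$
where $Y_0\to Y_k$ is the degeneracy.

We regard a simplicial set $K$ as an object of $\mathsf P^n$ that is constant in all directions but the first. Put $W(K)=\lim_{\Delta[k]\to K}W_k$. A *vertex* is an element of multidegree zero. The vertices of $W(K)$ are the maps $K\to W$, or equivalently the maps $K\to|W|:=W_{\bullet,0,\dots,0}$. A *path* in $W$ is a map $J\to W$.

For $i:K\subset L$ and $f:V\to W$, write
$$\langle i,f\rangle:V(L)\to V(K)\times_{W(K)}W(L),\qquad \langle i,W\rangle:W(L)\to W(K).$$

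**Definition 4.1.** In $\mathsf P^0$ all maps are fibrations, and the trivial fibrations are the bijections. For $n\geq1$, a map $f$ in $\mathsf P^n$ is:

- a *trivial fibration* if it is surjective on objects and $\langle i,f\rangle$ is a trivial fibration for all wide $i$;
- a *fibration* if it lifts against $\{0\}\subset J$, and $\langle i,f\rangle$ is a fibration for all wide $i$ and a trivial fibration for all inner anodyne $i$.

An object $W$ is *fibrant* if $W\to *$ is a fibration. A map is *anodyne* if it has the left lifting property against all fibrations.

If $W$ is fibrant, then $|W|$ is a quasi-category, because trivial fibrations are surjective on vertices.

**Lemma 4.2.**

a) *In Definition 4.1 it suffices to test the $\partial_k$ with $k\geq1$ and the inner horns. Each of the two classes is defined by the right lifting property against a set of maps. In particular, both are closed under composition and pullback.*

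b) *Trivial fibrations lift against all monomorphisms.*

c) *Discrete objects are fibrant, and any map from a fibrant object to a discrete one is a fibration. If $W$ is fibrant, so are all $W(K)$ and $W(a,b)$.*

*Proof.* We argue by induction. For $n=0$, the bijections are the maps lifting against $\emptyset\to *$ and $*\sqcup *\to *$, and the rest is clear.

a) For $u:A\to A'$ in $\mathsf P^{n-1}$, let $i\square u$ be the map of simplicial objects given in level $l$ by
$$(K_l\times A')\sqcup_{K_l\times A}(L_l\times A)\to L_l\times A'.$$
By adjunction, $\langle i,f\rangle$ lifts against $u$ if and only if $f$ lifts against $i\square u$, or equivalently against $G(i\square u)$. For fixed $f$ and $u$, the inclusions $i$ with this property form a saturated class. Finally, surjectivity on objects means lifting against $\emptyset\to*$.

b) Given $A\subset B$, construct the lift level by level. Level $0$ uses surjectivity on objects. In level $k\geq1$ one must lift the inclusion $A_k\cup\bigcup_js_jB_{k-1}\subset B_k$ against $\langle\partial_k,f\rangle$, which is possible by induction.

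c) Let $S$ be discrete and $i$ wide. Then $\langle i,S\rangle$ is an injection of discrete objects, and it is bijective for inner horns. So $S$ is fibrant. For $f:W\to S$, this injectivity makes $\langle i,f\rangle$ a pullback of $\langle i,W\rangle$, and paths in $S$ are constant. So $f$ is a fibration if $W$ is fibrant. For the last claim, $W(K)\to W_0^{K_0}$ is a fibration with discrete target. ∎

**Lemma 4.3.** *Let $W\in\mathsf P^n$ be fibrant, with $n\geq1$. There is an object $W^J$ representing $\operatorname{Hom}(-\times J,W)$. The evaluations $e_0,e_1:W^J\to W$ are trivial fibrations, and $(e_0,e_1):W^J\to W\times W$ is a fibration.*

*Proof.* Let $O\subset W(J)$ be the discrete subobject of vertices. The representing object is given by
$$W^J(K)=W(K\times J)\times_{W(J)^{K_0}}O^{K_0}.$$
Let $i:K\subset L$ be wide and $T\subset\{0,1\}$. The formula shows that $\langle i,W^J\to W^T\rangle$ is a pullback of $\langle j,W\rangle$, where $j$ is the wide inclusion
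$$K\times J\cup L\times T\subset L\times J.$$
This $j$ is inner anodyne if $i$ is (Proposition 2.1c), or if $T$ is a point (Lemma 2.2).

Constant paths show that $e_0,e_1$ are surjective on objects. Lifting $(e_0,e_1)$ against $\{0\}\subset J$ means extending a map $\{0\}\times J\cup J\times\{0,1\}\to|W|$ to $J\times J$. Lemma 2.2 allows this. ∎

### 4.2. The discretization functor

The remaining results of this section are proved together by induction on $n$. In dimension $0$ all objects are fibrant and $D_0=\mathrm{Id}$. The equivalences, trivial fibrations and anodyne maps there are the bijections.

Let $n\geq1$, and assume Proposition 4.4, Theorem 4.6 and Proposition 4.7 in dimension $n-1$. In particular, equivalences in $\mathsf S^{n-1}$ satisfy 2-out-of-6 and 2-out-of-3.

**Proposition 4.4.**

a) *A fibrant $W\in\mathsf P^n$ lies in $\mathsf{Ta}^n$, and objects isomorphic in $\tau W$ are joined by a path.*

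b) *A fibration between fibrant objects is an equivalence if and only if it is a trivial fibration.*

c) *If $W\in\mathsf{Ta}^n$ and $\langle\partial_k,W\rangle$ is a fibration for all $k\geq1$, then $W$ is fibrant.*

*Proof.* a) By Proposition 2.1a, the Segal maps are fibrations between fibrant objects that are also trivial. They are therefore equivalences, and $W\in\mathsf{Ta}^n$.

Let the edges $x:a\to b$ and $y:b\to a$ of $|W|$ represent inverse isomorphisms of $\tau W$. Filling a horn gives a $2$-simplex $\sigma$ with $d_2\sigma=x$ and $d_0\sigma=y$. The edges $d_1\sigma$ and $1_a$ have the same class in $\tau W$.

If $n=1$, these two edges are equal. If $n>1$, by induction they are joined by a path in $W(a,a)$. Keeping $x$ and $y$ fixed, we obtain a path in $W(\partial\Delta[2])$, which we lift along $\langle\partial_2,W\rangle$ starting at $\sigma$. In both cases we obtain a $2$-simplex exhibiting $yx=1_a$ in the homotopy category of $|W|$. Likewise $xy=1_b$, and Proposition 2.1d gives the path.

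b) Let $f$ be such a fibration. By a) and path lifting, $\tau f$ is essentially surjective if and only if $f$ is surjective on objects.

For wide $i$, the map $\langle i,f\rangle$ is a fibration between fibrant objects, so it is trivial exactly when it is an equivalence. Since $\langle\partial_1,f\rangle=\coprod_{a,b}f(a,b)$, this map is trivial exactly when $f$ is fully faithful.

In that case all $\langle\partial_k,f\rangle$ are trivial, by induction on $k$. Indeed, for an inner horn $\lambda$ of $\Delta[k]$, the trivial fibration $\langle\lambda,f\rangle$ is $\langle\partial_k,f\rangle$ followed by a pullback of $\langle\partial_{k-1},f\rangle$, and 2-out-of-3 applies. Now use Lemma 3.2c.

c) For wide $i$, the map $\langle i,W\rangle$ is a fibration between fibrant objects. The wide $i$ for which it is trivial form a saturated class. By b) in dimension $n-1$, this class contains the spine inclusions and, by 2-out-of-3, has the cancellation property of Proposition 2.1b. So it contains all inner anodyne maps. Constant paths give the lifting against $\{0\}\subset J$. ∎

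**Lemma 4.5.** *Let $E\subset B$ be fibrant objects of $\mathsf P^{n-1}$ such that $\gamma:E\to\pi_0E$ is an equivalence. Let $c:B\to B/E:=B\sqcup_E\pi_0E$ be the quotient map. If $u:B/E\to W$ is anodyne and $W$ is fibrant, then $uc$ is an equivalence.*

*Proof.* For $n=1$ both maps are bijections, so let $n>1$. A *homotopy* is a map out of a product with $J$. An endomorphism of a fibrant object that is homotopic to the identity is an equivalence. This follows from 2-out-of-3, since $e_0$ and $e_1$ are equivalences.

By Lemma 4.2c and Proposition 4.4b, $\gamma$ is a trivial fibration. By Lemma 4.2b it has a section $t$, and there is a homotopy $h:E\times J\to E$ over $\pi_0E$ from $\mathrm{Id}$ to $t\gamma$. Lifting $E\subset B$ against $e_0:B^J\to B$ extends $h$ to a homotopy $H:B\times J\to B$ from $\mathrm{Id}$ to some map $g$.

Since $g|_E=t\gamma$, we can write $g=\bar gc$. Since $h$ lies over $\pi_0E$, the homotopy $H$ descends to a homotopy $\bar H$ on $B/E$ from $\mathrm{Id}$ to $c\bar g$.

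As $B$ is fibrant, there is $r:W\to B$ with $ru=\bar g$. Then $r(uc)=g$ is an equivalence. Moreover, $u\bar H$ is a homotopy from $u$ to $(ucr)u$. Lifting $u$ against $W^J\to W\times W$ extends it to a homotopy from $\mathrm{Id}_W$ to $ucr$. So $(uc)r$ is also an equivalence, and 2-out-of-6 finishes the proof. ∎

**Theorem 4.6.** *There is a functor $D_n:\mathsf S^n\to\mathsf{Ta}^n$ with fibrant values, together with a natural equivalence $\eta:X\to D_nX$.*

*Proof.* Let $\mathcal U$ be a set of maps defining the fibrations of $\mathsf P^{n-1}$. Apply the small object argument [Ho, Theorem 2.1.14] in $[\Delta^{op},\mathsf P^{n-1}]$ to the maps $\partial_k\square u$ with $k\geq1$ and $u\in\mathcal U$. It gives a functor $R$ and a natural map $V\to RV$ such that every $\langle\partial_k,RV\rangle$ with $k\geq1$ is a fibration.

In each level, $\partial_k\square u$ is a coproduct of identities and copies of $u$, and in level $0$ it is an identity. Hence each $V_l\to(RV)_l$ is anodyne, and $(RV)_0=V_0$.

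Given $X\in\mathsf S^n$, put $Y_k=D_{n-1}X_k$ and define
$$D_nX=RGY,\qquad \eta:X\to Y\to GY\to RGY.$$
By 2-out-of-3, $Y_0\to\pi_0Y_0\cong X_0^d$ is an equivalence. Thus $(D_nX)_0=X_0^d$. Each $(D_nX)_k$ is fibrant, since it has a fibration to $(X_0^d)^{k+1}$.

The degeneracy $Y_0\to Y_k$ is a split monomorphism. Lemma 4.5 with $E=Y_0$ and $B=Y_k$ therefore shows that every $\eta_k$ is an equivalence. By Lemma 3.2a, $\eta$ then induces equivalences on the sources and targets of the induced Segal maps. So $D_nX\in\mathsf{Ta}^n$ by 2-out-of-3, and it is fibrant by Proposition 4.4c. Finally, $\eta$ is fully faithful and bijective on objects. ∎

**Proposition 4.7.**

a) *Let $g:X\to Y$ be a map in $\mathsf S^n$, and suppose $a\cong a'$ and $b\cong b'$ in $\tau X$. Then $X(a,b)$ and $X(a',b')$ are joined by a zig-zag of equivalences. Moreover, $g(a,b)$ is an equivalence if and only if $g(a',b')$ is.*

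b) *Equivalences in $\mathsf S^n$ satisfy 2-out-of-6: if $gf$ and $hg$ are equivalences, so are $f,g,h$. In particular they satisfy 2-out-of-3.*

*Proof.* a) Put $W=D_nX$, and choose paths $\alpha$ from $a$ to $a'$ and $\beta$ from $b$ to $b'$ in $W$. The maps $\eta,e_0,e_1$ give equivalences
$$X(a,b)\to W(a,b)\leftarrow W^J(\alpha,\beta)\to W(a',b')\leftarrow X(a',b').$$
The map $g$ sends this zig-zag to the one for $Y$ formed with the images of $\alpha$ and $\beta$. Apply 2-out-of-3 in dimension $n-1$.

b) By 2-out-of-6 for categories, $\tau f,\tau g,\tau h$ are equivalences. By induction, $f(a,b)$, $g(fa,fb)$ and $h(gfa,gfb)$ are equivalences for all objects $a,b$. Since $\tau f$ and $\tau(gf)$ are essentially surjective, a) shows that $g$ and $h$ are fully faithful. ∎

This completes the induction.

## 5. From $\mathsf S^n$ to weakly globular $n$-fold categories

### 5.1. Local equivalences and covers

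A map in $\mathsf S^n$ is a *local equivalence* if it sends each connected component of its source to a component of its target by an equivalence. By Lemma 3.2, the equivalences are the local equivalences that are bijective on $\pi_0$.

**Lemma 5.1.**

a) *If $f:Y\to X$ is a local equivalence, so is each $f_k$.*

b) *Let $X\in\mathsf S^n$ and $1\le i\le n-1$. Each category $X_{\mathbf k(0,i)}$ is an equivalence relation. For $k_i\geq2$ and $T=qX_{\mathbf k(0,i)}$, the functor*
$$\hat\mu:X_{\mathbf k}\to X_{\mathbf k(1,i)}\times_T\cdots\times_TX_{\mathbf k(1,i)}$$
*is a local equivalence.*

*Proof.* a) We may assume that $f$ is an equivalence. The components of $Y_0$ and $X_0$ are equivalent to a point, which settles $k=0$. For $k\geq1$, the maps $Y(a_0,\dots,a_k)\to X(fa_0,\dots,fa_k)$ are equivalences by (S2) and 2-out-of-3.

b) Put $X'=X_{k_1,\dots,k_{i-1}}$. By (S1) and (S2), the maps $X'_0\to*$ and $X'_{k_i}\to(X'_1)^{k_i}$ are local equivalences. Apply a) to the remaining indices, and note that the fibre product over $T$ is a summand of the product. ∎

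Define *covers* recursively. Every map of sets is a cover. For $n\geq1$, a map $f:Y\to X$ of $n$-fold simplicial sets is a cover if:

- all $Y_{\mathbf k}$ and $X_{\mathbf k}$ are categories;
- each $f_{\mathbf k}$ sends every component onto a component by an equivalence that is surjective on objects;
- $qf$ is a cover.

**Lemma 5.2.** *If $f:Y\to X$ is a cover and $X\in\mathsf S^n$, then $Y\in\mathsf S^n$ and $f$ is a local equivalence.*

*Proof.* This is clear for $n\leq1$. For $n\geq2$, each $f_k$ is a cover. By induction, $Y_k\in\mathsf S^{n-1}$ and $f_k$ is a local equivalence. The case $k=0$ gives (S1).

By the definition of a cover, $C=q^{n-1}Y$ is a category, with $C_k=\pi_0Y_k$. Write $Y_c$ for the component indexed by a string $c=(c_1,\dots,c_k)\in C_k$. The induced Segal map of $Y$ is the coproduct of the maps $Y_c\to\prod_jY_{c_j}$. Each of these is an equivalence, by comparison with $X_{fc}\to\prod_jX_{fc_j}$. This gives (S2).

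Now restrict $f$ to a component of $Y$ and the corresponding component of $X$. Then $q^{n-1}f$ is an equivalence of categories that is surjective on objects. So $f$ is surjective on objects, and each local equivalence $f(a,b)$ is bijective on $\pi_0$. By Lemma 3.2c, the restricted map is an equivalence. ∎

**Corollary 5.3.** *$\mathsf{Cat}^n_{\mathsf{wg}}$ is a full subcategory of $\mathsf S^n$, and the two notions of equivalence agree.*

*Proof.* If $E\in\mathsf{Cat}^m_{\mathsf{hd}}$, every $E_{\mathbf k}$ is an equivalence relation, so $qE=pE$. By induction on $m$, we have $p^mE=\pi_0E$, and $E\to\pi_0E$ is a cover. By Lemma 5.2 this map is an equivalence in $\mathsf S^m$. So (S1) holds in Definition 3.4, and the claim follows by induction on $n$. ∎

### 5.2. The rigidification functor

Call $X\in\mathsf S^n$ *rigid* if $q^jX$ is an $(n-j)$-fold category for all $0\le j<n$.

**Lemma 5.4.** *Let $X\in\mathsf S^n$ with $n\geq2$, and suppose that $qX$ is an $(n-1)$-fold category. Then so is $pX$. If $\operatorname{ob}X$ is also an $(n-1)$-fold category, then $X$ is an $n$-fold category.*

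*Proof.* Consider the local equivalence $\hat\mu$ of Lemma 5.1b. The map $q\hat\mu$ is a Segal map of $qX$, so it is bijective, and $\hat\mu$ is an equivalence of categories. Since $T=pX_{\mathbf k(0,i)}$, the bijection $p\hat\mu$ is the corresponding Segal map of $pX$. This proves the first claim.

As $X_{\mathbf k(0,i)}$ is an equivalence relation, the fibre product over it is a full subcategory of the fibre product over $T$. So the Segal maps of $X$ in the first $n-1$ directions are fully faithful functors. Under the second hypothesis they are also bijective on objects. ∎

**Proposition 5.5.** *Every rigid $X$ lies in $\mathsf{Cat}^n_{\mathsf{wg}}$. If moreover $X\to\pi_0X$ is an equivalence, then $X\in\mathsf{Cat}^n_{\mathsf{hd}}$.*

*Proof.* We prove both claims by induction, the case $n=1$ being clear. Each $X_k$ is rigid.

For $B\in\mathsf S^2$, the functor $pB\to qB$ is bijective on objects and surjective on arrows, so $qpB=qqB$. Applied levelwise, this gives $qpX=qqX$. Together with Lemma 5.4, it shows that $pX$ is rigid.

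By induction, $pX$ and all $X_k$ lie in $\mathsf{Cat}^{n-1}_{\mathsf{wg}}$, and (S1) gives $X_0\in\mathsf{Cat}^{n-1}_{\mathsf{hd}}$. Hence $X\in\mathsf{Cat}^n_{\mathsf{wg}}$.

If $X\to\pi_0X$ is an equivalence, the same holds for $pX$ by Lemma 3.2b, and for each $X_k$ by Lemma 5.1a. So these lie in $\mathsf{Cat}^{n-1}_{\mathsf{hd}}$. ∎

**Theorem 5.6.** *There is a functor $Q_n:\mathsf S^n\to\mathsf{Cat}^n_{\mathsf{wg}}$, together with a natural equivalence $s_n:Q_nX\to X$.*

*Proof.* We construct $Q_nX$ so that it is rigid and $s_n$ is a cover that is bijective on $\pi_0$. Put $Q_1=\mathrm{Id}$. For $n\geq2$, put $Z=Q_{n-1}(qX)$ and
$$P_{\mathbf k}=X_{\mathbf k}\times_{qX_{\mathbf k}}Z_{\mathbf k}.$$
This category is the disjoint union, over $z\in Z_{\mathbf k}$, of the component of $X_{\mathbf k}$ named by $s_{n-1}(z)$. In particular $qP=Z$.

Let $\Delta[\mathbf r]$ be the representable $(n-1)$-fold simplicial set, and consider the canonical surjection
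$$\epsilon:A=\coprod_{\mathbf r}\ \coprod_{x\in\operatorname{ob}P_{\mathbf r}}\Delta[\mathbf r]\longrightarrow\operatorname{ob}P.$$
Representables are $(n-1)$-fold categories, and hence so is $A$. Define the category $(Q_nX)_{\mathbf k}$ by
$$\operatorname{ob}(Q_nX)_{\mathbf k}=A_{\mathbf k},\qquad (Q_nX)_{\mathbf k}(\alpha,\beta)=P_{\mathbf k}(\epsilon\alpha,\epsilon\beta).$$
This is functorial in $\mathbf k$ and in $X$. Let $s_n$ be the composite $Q_nX\to P\to X$.

Each $(Q_nX)_{\mathbf k}\to P_{\mathbf k}$ is an equivalence that is surjective on objects. Hence $qQ_nX=Z$ and $qs_n=s_{n-1}$, so $s_n$ is a cover that is bijective on $\pi_0$. By Lemma 5.2, $Q_nX\in\mathsf S^n$ and $s_n$ is an equivalence.

By Lemma 5.4, $Q_nX$ is an $n$-fold category. It is rigid because $Z$ is, and Proposition 5.5 applies. ∎

### 5.3. The comparison

**Theorem 5.7.** *For every $n\geq1$, the functors*
$$Q_n:\mathsf{Ta}^n\rightleftarrows\mathsf{Cat}^n_{\mathsf{wg}}:D_n$$
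*preserve $n$-equivalences and induce mutually inverse equivalences of categories*
$$\mathsf{Ta}^n/\!\sim^n\;\simeq\;\mathsf{Cat}^n_{\mathsf{wg}}/\!\sim^n .$$

*Proof.* Both functors preserve all equivalences of $\mathsf S^n$, by 2-out-of-3 and the naturality of $s_n$ and $\eta$. For $X\in\mathsf{Cat}^n_{\mathsf{wg}}$ and $Y\in\mathsf{Ta}^n$ we therefore have natural equivalences
$$X\xleftarrow{\;s_n\;}Q_nX\xrightarrow{\;Q_n\eta\;}Q_nD_nX,\qquad Y\xrightarrow{\;\eta\;}D_nY\xleftarrow{\;D_ns_n\;}D_nQ_nY.$$
The first zig-zag lies in $\mathsf{Cat}^n_{\mathsf{wg}}$ and the second in $\mathsf{Ta}^n$. They become natural isomorphisms after localization. ∎

**Remark 5.8.** The induced equivalence does not depend on our particular constructions. Let $Q':\mathsf{Ta}^n\to\mathsf{Cat}^n_{\mathsf{wg}}$ be any functor with a natural equivalence $Q'Y\to Y$, such as the rigidification of [P3]. The zig-zag $Q'Y\leftarrow Q_nQ'Y\to Q_nY$ identifies $Q'$ with $Q_n$ after localization. Likewise, any discretization functor joined to the inclusion by a natural zig-zag of equivalences in $\mathsf S^n$ agrees with $D_n$ after localization.

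## 6. Groupoidal weakly globular $n$-fold categories

**Definition 6.1** ([P4, §7]). A category is *groupoidal* if it is a groupoid. For $n\geq2$, an object $X\in\mathsf S^n$ is groupoidal if $pX$ and all $X_k$ are. We write $\mathsf{GTa}^n$ and $\mathsf{GCat}^n_{\mathsf{wg}}$ for the full subcategories of groupoidal objects in the two models.

**Lemma 6.2.** *If $f:X\to Y$ is an equivalence in $\mathsf S^n$, then $X$ is groupoidal if and only if $Y$ is.*

*Proof.* We argue by induction, the case $n=1$ being clear. Groupoidal objects include the discrete ones and are closed under coproducts, summands and finite products. By (S1), (S2) and the inductive hypothesis, $X$ is therefore groupoidal exactly when $pX$ and all $X(a,b)$ are.

Now $pf$ and all $f(a,b)$ are equivalences. By Proposition 4.7a, every hom-object of $Y$ is joined to some $Y(fa,fb)$ by a zig-zag of equivalences. The inductive hypothesis gives the claim. ∎

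**Corollary 6.3.** *There are equivalences of categories*
$$\mathsf{GCat}^n_{\mathsf{wg}}/\!\sim^n\;\simeq\;\mathsf{GTa}^n/\!\sim^n\;\simeq\;\operatorname{Ho}(n\text{-types}).$$

*Proof.* By Lemma 6.2, the functors and zig-zags in Theorem 5.7 restrict to the groupoidal objects. This gives the first equivalence. The second is Tamsamani's theorem [Ta]. ∎
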